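\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\newword}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\hgt}{ht}

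\title{Balls and tilings for flag amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flag amplituhedra were introduced by Barkley, Karp, and Xie (2026). Each is the image of a totally nonnegative flag variety under a map determined by a totally negative parabolic subgroup $P$. We prove that for every reductive group and every pair of flag varieties, the flag amplituhedron is a manifold with boundary for generic $P$, and a closed ball for all $P$ in a nonempty open set. In particular, for all $n$, $k$, and $m$, the amplituhedron $\mathcal{A}_{n,k,m}(Z)$ is a ball for an open set of $Z$. We then study the flag amplituhedra which lie in a projective space. In type $A$ we show that they are balls for every $P$, construct tilings, and calculate their canonical forms. In every other simple type of rank at least three, we find one which has no tiling.
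\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\noindent The \newword{amplituhedron} $\cA_{n,k,m}(Z)$ of Arkani-Hamed and Trnka \cite{AT} is the image of the totally nonnegative Grassmannian $\Gr_{k,n}^{\ge0}$ under a $(k+m)\times n$ matrix $Z$ with positive maximal minors. Barkley, Karp, and Xie \cite{BKX} extended this construction to an arbitrary reductive group $G$. Their \newword{flag amplituhedron} is
\[
\cA(P)\coloneqq\rho_P(\cQ^{J'}_{\ge0})\subseteq\cQ^{J\cap J'}(L),
\]
where $\cQ^{J'}$ is a partial flag variety of $G$, and $P\in\cP^J_{<0}$ is a totally negative parabolic subgroup with Levi factor $L$ (we recall the notation in Section \ref{sec:background}). We call $\cQ^{J\cap J'}(L)$ the \newword{target} and denote its dimension by $d$. They posed three problems \cite[Problems 5.1--5.3]{BKX}: to show that flag amplituhedra are positive geometries, to find their tilings, and to decide whether they are closed balls. The purpose of this paper is to give results on these problems which cover all Lie types.

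We begin with topology. The amplituhedron is known to be a ball when $k=1$ \cite{Stu}, when $n-k-m\le2$ \cite{GKL1,BGPZ,BK}, and when $m=1$ \cite{KW}. Very recently Lam \cite{Lam} proved it for $m=4$, using the BCFW tiling of \cite{ELT}; he also reports a proof for $m=2$ by Hernandez Juan. For general $n,k,m$, the known balls are the cyclically symmetric and twisted Vandermonde amplituhedra \cite{GKL1,BK}. These come from (cyclically) tridiagonal matrices, so they depend on at most $3n$ parameters, while $\ker(Z)$ depends on $(k+m)(n-k-m)$. Our first result places no restriction on $G$, $J$, or $J'$:

\begin{theorem}\label{thm:topology}
Let $G$ be a reductive group, and let $J$ and $J'$ be sets of simple roots.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item For all $P$ in a dense open subset of $\cP^J_{<0}$, the flag amplituhedron $\cA(P)$ is a compact $d$-manifold with boundary, whose interior is $\rho_P(\cQ^{J'}_{>0})$.
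\item For all $P$ in a nonempty open subset of $\cP^J_{<0}$, it is moreover homeomorphic to a closed ball.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classical}
For all $n,k,m$, the amplituhedron $\cA_{n,k,m}(Z)$ is a $km$-manifold with boundary for generic $Z$, and a closed ball for all $Z$ in a nonempty open set.
\end{corollary}

To our knowledge, neither part of Corollary \ref{cor:classical} was known for general $m$. We emphasize that Theorem \ref{thm:topology} does not decide the ball problem for every $P$, and that the open set in (ii) is not explicit.

We obtain results for every $P$ when $G=\SL_n(\CC)$ and the target is a projective space. These flag amplituhedra form a family with three discrete parameters. Its two extreme cases are the cyclic polytopes ($k=1$) and the $m=1$ amplituhedra, and its other members are in general neither convex nor Grassmannian amplituhedra (see Figure \ref{fig:pentagon}). We solve all three problems for this family:

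\begin{theorem}\label{thm:typeA}
Let $G=\SL_n(\CC)$, and suppose that the target is a projective space of dimension $d\ge1$. There is an integer $k$ with $d\le k\le n-1$, depending only on $J$ and $J'$, such that the following hold for every $P\in\cP^J_{<0}$.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item $\cA(P)$ is a polyhedral ball.
\item Every triangulation of the $d$-dimensional cyclic polytope on $k+1$ points gives a tiling of $\cA(P)$ by convex polytopes, with $\binom{n-k+d-1}{d}$ tiles for each $d$-simplex. The cells in the tiling do not depend on $P$.
\item $\cA(P)$ is a positive geometry in the sense of Brown and Dupont \cite{BD}, with canonical form given by \eqref{eq:form}.
\end{enumerate}
\end{theorem}

The existence of tilings here turns out to characterize type $A$:

\begin{theorem}\label{thm:classification}
Let $G$ be simple of rank at least three. Every flag amplituhedron for $G$ whose target is a projective space has a tiling if and only if $G$ is of type $A$. In each of the other types, there is a flag amplituhedron in $\PP^2$ with no tiling.
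\end{theorem}

Our proofs build on earlier ideas in two ways:
\begin{enumerate}[label=(\arabic*), leftmargin=36pt, itemsep=4pt]
\item Strictly nested families underlie the contractive flows of Galashin, Karp, and Lam \cite{GKL1}, and the entry time of such a family is used by Lam \cite[Lemma 3.1]{Lam}. Our new step is to construct nested families of flag amplituhedra which shrink to a point, and to construct so many that they sweep out a Zariski-dense set of $P$. This requires neither a flow nor a tiling.
\item Theorem \ref{thm:typeA} starts from the cell decomposition of the $m=1$ amplituhedron due to Karp and Williams \cite{KW}. We pass from one dimension to the next using lower and upper boundaries, as Rambau \cite{Ram} does for cyclic polytopes. The result is a discrete counterpart of the theory of the Vandermonde map \cite{Kos,ABDR}, whose images have been studied as positive geometries in \cite{MS}.
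\end{enumerate}

\subsection*{Outline}
In Section \ref{sec:background} we collect the results we use from the literature. We prove Theorems \ref{thm:topology}, \ref{thm:typeA}, and \ref{thm:classification} in Sections \ref{sec:topology}, \ref{sec:typeA}, and \ref{sec:other}, respectively. In Section \ref{sec:problems} we state two open problems. Finally, in Section \ref{sec:example} we work out the example in Figure \ref{fig:pentagon}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.6]
\draw[thick,fill=teal!25](12,6)--(10,0)--(8,0)--(6,6)--(9,3)--cycle;
\draw(11,3)--(10,2)--(9,0) (12,6)--(10,2)--(8,0) (10,2)--(9,3)--(7,3);
\foreach \x/\y/\s/\p in {12/6/345/above,11/3/245/right,10/0/145/below,9/0/135/below,8/0/125/below,7/3/124/left,6/6/123/above,9/3/234/above,10/2/235/left}
{\node[circle,fill,inner sep=1.2pt,label={\p:{\small$\s$}}] at (\x,\y){};}
\end{tikzpicture}
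\caption{A flag amplituhedron for $\SL_5(\CC)$ in $\PP^2$, with one of the tilings from Theorem \ref{thm:typeA}. A vertex labeled $S$ is the image of the coordinate subspace $\CC^S\in\Gr_{3,5}^{\ge0}$.}
\label{fig:pentagon}
\end{figure}

\section{Background}\label{sec:background}

\noindent In this section we fix notation, following \cite[Section 2]{BKX}.

\subsection{Total positivity}
Let $G$ be a complex connected reductive group which is split over $\RR$. Fix a pinning, with torus $T$, Borel subgroups $B^\pm=TU^\pm$, simple roots $\alpha_i$, and Chevalley generators $e_i,f_i$ for $i\in I$. We write $\cdot$ for conjugation. For $J\subseteq I$, let $P_J^\pm\supseteq B^\pm$ be the standard parabolic subgroups and $L_J$ their intersection. The flag varieties $\cP^J$ and $\cQ^J$ consist of the conjugates of $P_J^+$ and $P_J^-$, respectively.

Let $T_{>0}$ be the identity component of $T(\RR)$, and let $U^\pm_{>0}$ and $G_{>0}$ be Lusztig's totally positive parts. We set
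\[
\cP^J_{<0}\coloneqq\{v^{-1}\cdot P_J^+\mid v\in U^-_{>0}\},\qquad
\cQ^{J'}_{>0}\coloneqq\{u\cdot P_{J'}^-\mid u\in U^+_{>0}\},
\]
and let $\cQ^{J'}_{\ge0}$ be the closure of $\cQ^{J'}_{>0}$ in $\cQ^{J'}(\RR)$.

\begin{proposition}[Lusztig \cite{Lus94,Lus98}]\label{prop:lusztig}\leavevmode
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item $U^+_{>0}$ is an open semialgebraic subsemigroup of $U^+(\RR)$ which is normalized by $T_{>0}$. It contains $\exp(\sum_i c_ie_i)$ whenever all $c_i>0$. The same holds for $U^-_{>0}$ and the $f_i$.
\item $G_{>0}=U^-_{>0}T_{>0}U^+_{>0}=U^+_{>0}T_{>0}U^-_{>0}$.
\item $U^-_{>0}\cdot B^+=U^+_{>0}\cdot B^-$.
\item $\cQ^{J'}_{>0}$ is connected and open in $\cQ^{J'}(\RR)$, and $G_{>0}\cdot\cQ^{J'}_{\ge0}\subseteq\cQ^{J'}_{>0}$.
\end{enumerate}
\end{proposition}

For $t>0$, choose $h_t\in T_{>0}$ with $\alpha_i(h_t)=t$ for all $i\in I$.

\subsection{Flag amplituhedra}
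For $P\in\cP^J$ with unipotent radical $U_P$, the map $\rho_P$ sends a parabolic subgroup $Q\in\cQ^{J'}$ transverse to $P$ to $(P\cap Q)U_P/U_P$. It is a $P$-equivariant map between homogeneous spaces, and hence a submersion. We abbreviate $\rho\coloneqq\rho_{P_J^+}$. If $P=v^{-1}\cdot P_J^+$ with $v\in U^-_{>0}$, then conjugation by $v$ gives an identification
\begin{equation}\label{eq:standard}
\cA(P)\simeq\rho(v\cdot\cQ^{J'}_{\ge0}).
\end{equation}
Every element of $\cQ^{J'}_{\ge0}$ is transverse to $v^{-1}\cdot B^+$ \cite[Lemma 2.14]{BKX}, so $v\cdot\cQ^{J'}_{\ge0}$ lies in the open cell $U^+(\RR)\cdot P_{J'}^-$. The image of this cell under $\rho$ is the corresponding open cell of the target. We identify the latter with $\RR^d$ using root subgroups, as in \cite[Section 2.7]{BKX}. It is preserved by $U^+(\RR)$ and by $T_{>0}$, and $h_t$ multiplies each coordinate by a positive power of $t$.

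\subsection{Cells and tilings}
The space $\cQ^{J'}_{\ge0}$ is decomposed into $T_{>0}$-stable cells, each of which is the bijective image of the totally positive part of an open Richardson variety in the complete flag variety \cite{Rie}. The $0$-cells are the $T$-fixed points. This decomposition is a regular CW complex \cite{GKL2}. A \newword{tile} of $\cA(P)$ is the image of a $d$-dimensional cell on which $\rho_P$ is injective. A \newword{tiling} is a set of pairwise disjoint tiles with dense union.

\subsection{Semialgebraic topology}
We use the following two results.

\begin{theorem}[Shiota \cite{Shi}, Shiota and Yokoi \cite{SY}]\label{thm:shiota}
Let $R\subseteq\RR^d$ be a closed cube and $\tau:R\to\RR$ a continuous semialgebraic function. Then there is a finite simplicial complex $\Sigma$ and a subanalytic homeomorphism $|\Sigma|\to R$ which pulls $\tau$ back to a function that is affine on each simplex. For any such homeomorphism, $|\Sigma|$ is PL homeomorphic to $R$.
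\end{theorem}

\begin{theorem}[{Hardt; see \cite[Theorem 9.3.2]{BCR}}]\label{thm:hardt}
Given a semialgebraic family of pairs of subsets of $\RR^d$, the base can be partitioned into finitely many semialgebraic sets, on each of which the homeomorphism type of the pair is constant.
\end{theorem}

\section{Topology of flag amplituhedra}\label{sec:topology}

\noindent In this section we prove Theorem \ref{thm:topology}. We fix $J$ and $J'$, assume that $d\ge1$, and write $\cQ$ for $\cQ^{J'}$.

\subsection{Nested flag amplituhedra}
By Proposition \ref{prop:lusztig}(iii), for each $c\in U^+_{>0}$ there is a unique $v_c\in U^-_{>0}$ such that
\[
v_c\cdot B^+=c\cdot B^-.
\]
The map $c\mapsto v_c$ is a semialgebraic homeomorphism $U^+_{>0}\to U^-_{>0}$ which commutes with conjugation by $T_{>0}$. Hence $c\mapsto P(c)\coloneqq v_c^{-1}\cdot P_J^+$ is a continuous open surjection onto $\cP^J_{<0}$. For $a,b\in U^+_{>0}$, define
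\[
g(a,b)\coloneqq a^{-1}v_{ab},\qquad
K(a,b)\coloneqq\rho(g(a,b)\cdot\cQ_{\ge0}),\qquad
K^\circ(a,b)\coloneqq\rho(g(a,b)\cdot\cQ_{>0}).
\]
Then $K(a,b)\subseteq\RR^d$ is compact and $K^\circ(a,b)$ is open. By \eqref{eq:standard} and equivariance, the pair $(K(a,b),K^\circ(a,b))$ is homeomorphic to $(\cA(P),\rho_P(\cQ_{>0}))$ for $P=P(ab)$. These sets grow with $a$ and $b$:

\begin{lemma}\label{lem:nesting}
For all $a,b,a',b'\in U^+_{>0}$, we have $K(a,b)\subseteq K^\circ(a'a,bb')$.
\end{lemma}

\begin{proof}
Let $p,q\in U^+_{>0}$. Then $pv_q$ lies in $G_{>0}=U^-_{>0}T_{>0}U^+_{>0}$ and takes $B^+$ to $pq\cdot B^-$. Its factor in $U^-_{>0}$ is therefore $v_{pq}$, that is,
\begin{equation}\label{eq:first}
v_{pq}^{-1}\,p\,v_q\in T_{>0}U^+_{>0}.
\end{equation}
Next, the element $v_{pq}^{-1}v_p$ of $U^-$ takes $B^+$ to $v_{pq}^{-1}p\cdot B^-=v_{pq}^{-1}pv_q\cdot B^-$. By \eqref{eq:first}, this lies in $U^+_{>0}\cdot B^-=U^-_{>0}\cdot B^+$. Since $U^-$ acts freely on the orbit of $B^+$, we get
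\begin{equation}\label{eq:second}
v_{pq}^{-1}v_p\in U^-_{>0}.
\end{equation}
Setting $c=ab$ and applying \eqref{eq:second} and \eqref{eq:first}, we find that
\[
g(a'a,bb')^{-1}g(a,b)=(v_{a'cb'}^{-1}v_{a'c})(v_{a'c}^{-1}\,a'\,v_c)\in G_{>0}.
\]
The result now follows from Proposition \ref{prop:lusztig}(iv).
\end{proof}

\subsection{Increasing paths}
An \newword{increasing path} is a pair of continuous semialgebraic maps $a,b:(0,\epsilon]\to U^+_{>0}$ such that $a(t)a(s)^{-1}$ and $b(s)^{-1}b(t)$ lie in $U^+_{>0}$ whenever $s<t$. Given such a path, we write $K_t$, $K_t^\circ$, and $g_t$ for the objects above evaluated at $(a(t),b(t))$, and we set $K_0\coloneqq\bigcap_{t>0}K_t$.

\begin{lemma}\label{lem:path}
For all but finitely many $t\in(0,\epsilon)$, the set $K_t$ is a $d$-manifold with boundary whose interior is $K_t^\circ$. If $K_0$ is a single point, then $K_t$ is a closed ball for all sufficiently small $t>0$.
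\end{lemma}

\begin{proof}
By Lemma \ref{lem:nesting}, we have $K_s\subseteq K_t^\circ$ for $s<t$. Define the semialgebraic function
\[
\tau:\RR^d\to[0,\epsilon],\qquad\tau(y)\coloneqq\inf\big(\{t\in(0,\epsilon]\mid y\in K_t\}\cup\{\epsilon\}\big).
\]
We have $\{\tau=0\}=K_0$. For $0<t<\epsilon$, the compactness of $\cQ_{\ge0}$ gives
\[
\{\tau\le t\}=\bigcap_{s>t}K_s=K_t.
\]
If $Q\in\cQ_{>0}$, then $g_s^{-1}g_t\cdot Q\in\cQ_{>0}$ for $s$ close to $t$. So each point of $K_t^\circ$ lies in $K_s$ for some $s<t$, and for $0<t\le\epsilon$ we get
\[
\{\tau<t\}=\bigcup_{s<t}K_s=K_t^\circ.
\]
Thus the weak sublevel sets of $\tau$ are closed and the strict ones are open, so $\tau$ is continuous.

Apply Theorem \ref{thm:shiota} to a cube containing $K_\epsilon$ in its interior, and regard $\tau$ as a simplexwise affine function on the PL manifold $|\Sigma|$. Suppose that $t\in(0,\epsilon)$ is not the value of $\tau$ at a vertex. Then $\{\tau\le t\}$ avoids the boundary of $|\Sigma|$, and it is a regular neighborhood of the full subcomplex spanned by the vertices with $\tau<t$. It is therefore a manifold with boundary $\{\tau=t\}$ \cite[Chapter 3]{RS}. If $K_0$ is a point, then this subcomplex is a single vertex for small $t$, and its regular neighborhood is a ball.
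\end{proof}

We now construct many paths which shrink to a point. Let $E\coloneqq\sum_ie_i$. Given integrable functions $u=(u_i)_{i\in I}$, let $b_u(t)\in U^+(\RR)$ be the solution of
\begin{equation}\label{eq:control}
b_u'(t)=b_u(t)\sum_{i\in I}u_i(t)e_i,\qquad b_u(0)=1.
\end{equation}
In a faithful representation all sufficiently long products of the $e_i$ vanish, so $b_u(t)$ is a finite sum of iterated integrals of the $u_i$. Consequently, $b_u(1)$ depends continuously on $u\in L^1([0,1],\RR^I)$, and $b_u(t)$ is a polynomial in $t$ if the $u_i$ are polynomials.

\begin{lemma}\label{lem:shrinking}
Let the $u_i$ be polynomials with $u_i(0)=1$. Then for small $\epsilon$, the pair $(\exp(tE),b_u(t))$ is an increasing path for which $K_0$ is a single point.
\end{lemma}

\begin{proof}
Choose $\epsilon$ so that every $u_i$ is positive on $[0,\epsilon]$. For $s\in[0,\epsilon]$ and $r>0$, set
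\[
\beta(s,r)\coloneqq h_r^{-1}\,b_u(s)^{-1}b_u(s+r)\,h_r.
\]
This is the solution of \eqref{eq:control} at time $1$ for the functions $t\mapsto u_i(s+rt)$. As $r\to0$, it therefore tends to $\exp(\sum_iu_i(s)e_i)\in U^+_{>0}$, uniformly in $s$. Since $U^+_{>0}$ is open and normalized by $T_{>0}$, there is an $r_0>0$ such that $b_u(s)^{-1}b_u(s+r)\in U^+_{>0}$ for all $s\in[0,\epsilon]$ and $0<r\le r_0$. Multiplying such elements gives $b_u(s)^{-1}b_u(t)\in U^+_{>0}$ for all $0\le s<t\le\epsilon$. Hence the path is increasing.

The map $(a,b)\mapsto g(a,b)$ commutes with conjugation by $h_t$, and $h_t$ preserves $\cQ_{\ge0}$. Therefore
\[
K_t=h_t\cdot K(\exp(E),\beta(0,t)).
\]
Since $\beta(0,t)\to\exp(E)$, the sets $K(\exp(E),\beta(0,t))$ are uniformly bounded as $t\to0$. So the nonempty nested compact sets $K_t$ shrink to the origin of $\RR^d$.
\end{proof}

\subsection{Generic manifolds and an open set of balls}

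\begin{proof}[Proof of Theorem \ref{thm:topology}]
Let $\mathcal M$ be the set of $c\in U^+_{>0}$ such that $\cA(P(c))$ is a $d$-manifold with boundary whose interior is $\rho_{P(c)}(\cQ_{>0})$. Let $\mathcal B\subseteq\mathcal M$ be the subset where it is a ball. Both sets are semialgebraic by Theorem \ref{thm:hardt}. Since $c\mapsto P(c)$ is a continuous open surjection, it suffices to show that the interior of $\mathcal M$ is dense and that the interior of $\mathcal B$ is nonempty.

(i) Let $c\in U^+_{>0}$. Since $U^+_{>0}$ is open, we can write $c=ab$ with $a,b\in U^+_{>0}$, by taking $a=\exp(sE)$ for small $s>0$. Applying Lemma \ref{lem:path} to the increasing path $(\exp(tE)a,\,b\exp(tE))$ shows that $\exp(tE)\,c\exp(tE)\in\mathcal M$ for all small $t>0$. So $\mathcal M$ is dense, and a dense semialgebraic set has dense interior.

(ii) Suppose that $\mathcal B$ has empty interior. Being semialgebraic, it then lies in the zero set of a nonzero polynomial $q$ on the affine space $U^+(\RR)$. Let the $u_i$ be polynomials with $u_i(0)=1$. By Lemmas \ref{lem:path} and \ref{lem:shrinking}, we have $\exp(tE)b_u(t)\in\mathcal B$ for all small $t>0$. Hence $q(\exp(tE)b_u(t))$, which is a polynomial in $t$, vanishes identically. In particular,
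\begin{equation}\label{eq:vanishing}
q(\exp(E)\,b_u(1))=0.
\end{equation}
The polynomials with constant term $1$ are dense in $L^1([0,1])$, so by continuity \eqref{eq:vanishing} holds for all integrable $u$. By taking step functions, we can make $b_u(1)$ equal to any product of elements $\exp(se_i)$ with $s\in\RR$, and these products include all of the open set $U^+_{>0}$. Therefore $q=0$, a contradiction.
\end{proof}

Corollary \ref{cor:classical} is the case where $G=\SL_n(\CC)$ and both flag varieties are Grassmannians \cite[Section 4.1]{BKX}.

\begin{remark}
The proof only uses that $\cQ_{\ge0}$ is a compact semialgebraic set which is $T_{>0}$-stable, is transverse to all totally negative Borel subgroups, and is sent by $G_{>0}$ into the open semialgebraic subset $\cQ_{>0}$. The Pl\"ucker-nonnegative and Pl\"ucker-positive flags in $\RR^n$ have the same properties, by the Cauchy--Binet formula and \cite[Lemma 3.6]{BKX}. So Theorem \ref{thm:topology} also holds with these as the domain. In particular, it applies for all $m\ge2$ to the one-loop amplituhedra as defined in \cite[Section 4.2]{BKX}.
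\end{remark}

\section{Flag amplituhedra in projective space in type $A$}\label{sec:typeA}

\noindent In this section we prove Theorem \ref{thm:typeA}, so we take $G=\SL_n(\CC)$.

\subsection{Setup}\label{sec:setup}
By \cite[Proposition 3.3]{BKX}, the map $\rho_P$ records the subspaces
\[
(A+(A'\cap V))/A\subseteq A'/A\qquad\text{with}\qquad\dim A<n-\dim V<\dim A'.
\]
Here $V$ runs over the subspaces of the input flag, and $A\subset A'$ runs over consecutive subspaces of the flag fixed by $P$ (including $0$ and $\CC^n$). The target is a projective space exactly when there is only one such triple $(A,A',V)$ and the recorded subspace is a line or a hyperplane. The diagram automorphism exchanges these two cases and preserves total positivity, total negativity, and cells. So we may assume that it is a hyperplane. We may also forget all the subspaces other than $V$, since every cell of a nonnegative Grassmannian is the bijective image of a cell of the larger flag variety.

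Thus the domain is $\Gr_{k,n}^{\ge0}$, where $k\coloneqq\dim V$, and we have $\dim A=n-k-1$ and $\dim A'=n-k+d$. Set $\ell\coloneqq n-k$. The flag fixed by $P$ extends to a totally negative complete flag. Its orthogonal complement is a totally positive flag $W_0\subset W_1\subset\cdots\subset W_n$ with $A^\perp=W_{k+1}$ and $(A')^\perp=W_{k-d}$. Choose $\varphi_0,\dots,\varphi_k\in\RR^n$ so that for each $j\le k+1$, the vectors $\varphi_0,\dots,\varphi_{j-1}$ form a basis of $W_j$ with positive maximal minors.

We regard vectors as functions on $[n]=\{1,\dots,n\}$. If $S\subseteq[n]$ has size $j\le k$, then restriction $W_j\to\RR^S$ is bijective, so there is a unique $w_S\in\varphi_j+W_j$ which vanishes on $S$. By Cramer's rule,
\begin{equation}\label{eq:sign}
w_S(x)\text{ is nonzero with sign }(-1)^{|\{s\in S\,\mid\,s>x\}|}\quad\text{for all }x\notin S.
\end{equation}
For $V\in\Gr_{k,n}^{\ge0}$, the line $V^\perp\cap W_{k+1}$ is spanned by a unique vector of the form
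\[
w(V)=\varphi_k+a_1\varphi_{k-1}+\cdots+a_k\varphi_0.
\]
Explicitly, the Cauchy--Binet formula gives
\begin{equation}\label{eq:binet}
w(V)=\frac{\sum_{|S|=k}\Delta_S(V)\Delta_S(W_k)\,w_S}{\sum_{|S|=k}\Delta_S(V)\Delta_S(W_k)},
\end{equation}
where $\Delta_S$ denotes a Pl\"ucker coordinate. The hyperplane $\rho_P(V)$ is annihilated by $w(V)$ modulo $W_{k-d}$. So setting
\[
X\coloneqq\{w(V)\mid V\in\Gr_{k,n}^{\ge0}\}\qquad\text{and}\qquad\pi_j\coloneqq(a_1,\dots,a_j),
\]
we have $\cA(P)=\pi_d(X)$. The set $X$ is the $m=1$ amplituhedron of \cite{KW}.

\subsection{Boxes}
A \newword{box} is a sequence $\Lambda=(\Lambda_1,\dots,\Lambda_\ell)$ of nonempty subsets of $\{0,\dots,k\}$ with $\max\Lambda_i\le\min\Lambda_{i+1}$ for all $i$. Its \newword{dimension} is $\sum_i(|\Lambda_i|-1)$, and its \newword{support} is $\bigcup_i\Lambda_i$. We order boxes by termwise inclusion. Setting $H_i\coloneqq\{\lambda+i\mid\lambda\in\Lambda_i\}$ identifies boxes with sequences $H_1<\cdots<H_\ell$ of nonempty subsets of $[n]$. We write $H\coloneqq\bigcup_iH_i$.

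Let $\alt$ be the linear map which multiplies the $x$th coordinate of a vector by $(-1)^{x-1}$. Recall that $\Delta_S(V)=\Delta_{[n]\setminus S}(\alt V^\perp)$ up to a common scalar. Let $\Pi_\Lambda$ be the set of $V$ such that $\alt V^\perp$ is spanned by nonnegative vectors with supports $H_1,\dots,H_\ell$. This is a cell of $\Gr_{k,n}^{\ge0}$ of dimension $\dim\Lambda$, and its closure is $\bigsqcup_{\Gamma\le\Lambda}\Pi_\Gamma$. Let $X_\Lambda$ be the set of $w\in\varphi_k+W_k$ which vanish outside $H$ and satisfy
\begin{equation}\label{eq:face}
(-1)^{k-\lambda}\,w(\lambda+i)>0\quad\text{for all }i\text{ and all }\lambda\in\Lambda_i.
\end{equation}
The following lemma is a form of the cell decomposition in \cite{KW}. We include a proof in our notation.

\begin{lemma}\label{lem:cells}
We have $X=\bigsqcup_\Lambda X_\Lambda$, and $V\mapsto w(V)$ is a bijection $\Pi_\Lambda\to X_\Lambda$. Each $X_\Lambda$ is the relative interior of a convex polytope of dimension $\dim\Lambda$, whose open faces are the $X_\Gamma$ for $\Gamma\le\Lambda$.
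\end{lemma}

\begin{proof}
For $V\in\Pi_\Lambda$, the sets $S$ which contribute to \eqref{eq:binet} are the complements of the sets $\{\lambda_1+1,\dots,\lambda_\ell+\ell\}$ with $\lambda_i\in\Lambda_i$. Such an $S$ has $k-\lambda_i$ elements greater than $\lambda_i+i$, so $w(V)\in X_\Lambda$ by \eqref{eq:sign}. Conversely, if $w\in X_\Lambda$, then $\alt w$ has constant sign $(-1)^{k+i-1}$ on $H_i$. So $w$ determines $\Lambda$, and the restrictions of $\alt w$ to the sets $H_i$ span $\alt V^\perp$ for the unique $V\in\Pi_\Lambda$ with $w\in V^\perp$.

Now let $w=w(V)$ for an arbitrary $V\in\Gr_{k,n}^{\ge0}$, and let $\var$ count sign changes, ignoring zeros. By the theorems of Gantmacher and Krein (see \cite[Section 3]{KW}), we have $\var(\alt w)\le\ell-1$ because $\alt V^\perp\in\Gr_{\ell,n}^{\ge0}$, and $\var(\alt w)\ge n-1-k=\ell-1$ because $W_{k+1}\in\Gr_{k+1,n}^{>0}$. So the support of $\alt w$ splits into exactly $\ell$ maximal blocks $H_1<\cdots<H_\ell$ of constant sign. Restricting to these blocks gives $V'\in\Pi_\Lambda$ with $w=w(V')$, so $w\in X_\Lambda$.

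Finally, $X_\Lambda$ is nonempty and is cut out by strict linear inequalities inside an affine space of dimension $k-(n-|H|)=\dim\Lambda$. Its closure is the image of $\overline{\Pi_\Lambda}$, which is the compact set $\bigsqcup_{\Gamma\le\Lambda}X_\Gamma$.
\end{proof}

\subsection{Comparison with a dilated simplex}
There is a second polytopal complex whose faces are indexed by boxes. Let $Y$ be the simplex of nonnegative measures $\nu$ on $\{0,\dots,k\}$ of total mass $\ell$. Cutting $\nu$ from left to right into pieces of mass one writes it uniquely as a sum $\nu_1+\cdots+\nu_\ell$ of probability measures whose supports form a box $\Lambda$. The resulting sets $Y_\Lambda$ are open products of simplices which subdivide $Y$. This is the well-known staircase mixed subdivision (see e.g.\ \cite{Pfe}). On $Y$, we define
\[
a_j(\nu)\coloneqq\sum_\lambda\lambda^j\,\nu(\lambda)\qquad\text{and}\qquad\pi_j\coloneqq(a_1,\dots,a_j).
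\]

Given a polytope with coordinates $(a_1,\dots,a_e)$, we call a facet \newword{lower} (respectively, \newword{upper}) if increasing (respectively, decreasing) $a_e$ moves from its relative interior into the polytope. The key point is that $X$ and $Y$ have the same lower and upper facets:

\begin{lemma}\label{lem:sides}
Let $\Lambda$ be a box of dimension $e$. The following hold for both $X_\Lambda$ and $Y_\Lambda$.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item The functions $a_1,\dots,a_e$ are coordinates on the affine span.
\item Suppose that $|\Lambda_i|\ge2$ and $\lambda\in\Lambda_i$. The facet obtained by deleting $\lambda$ from $\Lambda_i$ is lower if
\[
r\coloneqq|\{\mu\in\Lambda_i\mid\mu>\lambda\}|+\sum_{j>i}(|\Lambda_j|-1)
\]
is even, and upper if $r$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
We first consider $X_\Lambda$. Let $S\coloneqq[n]\setminus H$, which has size $k-e$. The directions in $X_\Lambda$ are the vectors in $W_k$ which vanish on $S$. Such a vector is killed by $\pi_e$ only if it lies in $W_{k-e}$, in which case it is zero. This proves (i). The direction which fixes $a_1,\dots,a_{e-1}$ and increases $a_e$ is $w_S$. There are $\ell-i+r$ elements of $H$ greater than $\lambda+i$, and hence
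\[
(n-\lambda-i)-(\ell-i+r)=k-\lambda-r
\]
elements of $S$ greater than $\lambda+i$. By \eqref{eq:sign}, the left-hand side of \eqref{eq:face} changes with sign $(-1)^r$ in the direction $w_S$. This proves (ii).

We now consider $Y_\Lambda$. The pairs of consecutive elements in the sets $\Lambda_1,\dots,\Lambda_\ell$ bound intervals $I_1,\dots,I_e$ with disjoint interiors, listed from left to right. A direction in $Y_\Lambda$ is given by moving mass $c_p\in\RR$ from the left end of $I_p$ to its right end, for each $p$. This changes $a_j$ by
\[
\sum_{p=1}^ec_p\int_{I_p}jx^{j-1}\,dx.
\]
In the $e\times e$ matrix of these integrals, every minor using an initial set of rows is positive, being a positive multiple of an integral of a Vandermonde determinant. This proves (i). By Cramer's rule, in the direction which fixes $a_1,\dots,a_{e-1}$ and increases $a_e$, the number $c_p$ has sign $(-1)^{e-p}$. The change in $\nu_i(\lambda)$ is $c_{e-r}-c_{e-r+1}$, where we omit the first term if $\lambda=\min\Lambda_i$ and the second if $\lambda=\max\Lambda_i$. This has sign $(-1)^r$, which proves (ii).
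\end{proof}

Fix $0\le j<k$. A \newword{descent} of a box $\Lambda$ is a $(j+1)$-dimensional box $\Gamma\ge\Lambda$ such that no lower facet of $\Gamma$ contains $\Lambda$. We define an \newword{ascent} in the same way using upper facets. By Lemma \ref{lem:sides}, these notions are the same for $X$ and $Y$. In either space, $\Gamma$ is a descent of $\Lambda$ if and only if, starting from any point of the face $\Lambda$, we can enter the open face $\Gamma$ along a segment on which $\pi_j$ is constant and $a_{j+1}$ decreases. Also, by Lemma \ref{lem:sides}(i),
\begin{equation}\label{eq:fiber}
\text{a nonempty fiber of }\pi_j\text{ in an open face }\Lambda\text{ has dimension }\max(\dim\Lambda-j,0).
\end{equation}

\subsection{Tilings}
Let $C_j$ be the convex hull of the points $(\lambda,\lambda^2,\dots,\lambda^j)$ for $\lambda=0,\dots,k$. This is a cyclic polytope, and $\pi_j(Y)=\ell C_j$. We regard a triangulation $\cT$ of $C_j$ as a simplicial complex on a subset of $\{0,\dots,k\}$. Let $X[\cT]$ and $Y[\cT]$ be the subcomplexes formed by the boxes whose support lies in $\cT$. Since $Y[\cT]$ is the union of the faces of $Y$ indexed by $\cT$,
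\begin{equation}\label{eq:model}
\pi_j:Y[\cT]\to\ell C_j\text{ is a PL homeomorphism.}
\end{equation}
For $j<k$, the lower and upper facets of the simplicial polytope $C_{j+1}$ project to triangulations $\cL_j$ and $\cU_j$ of $C_j$. Every triangulation of $C_{j+1}$ contains both of them. A point of $Y$ minimizes $a_{j+1}$ on its fiber of $\pi_j$ if and only if it lies in $Y[\cL_j]$.

\begin{lemma}\label{lem:minimum}
Let $0\le j<k$. If $w\in X$ minimizes $a_{j+1}$ on its fiber of $\pi_j$ in $X$, then $w\in X[\cL_j]$. If it maximizes $a_{j+1}$, then $w\in X[\cU_j]$.
\end{lemma}

\begin{proof}
We prove the first statement, as the second is symmetric. Let $w\in X_\Lambda$. Then $\Lambda$ has no descent, and $\dim\Lambda\le j$ by Lemma \ref{lem:sides}(i). Take $\nu\in Y_\Lambda$, and suppose that $\nu\notin Y[\cL_j]$. Since $Y$ is convex, there is a segment in $Y$ starting at $\nu$ on which $\pi_j$ is constant and $a_{j+1}$ decreases. An initial part of it lies in a single closed face $\overline{Y_\Gamma}$. Intersect $\overline{Y_\Gamma}$ with the fiber of $\pi_j$ through $\nu$. By \eqref{eq:fiber}, the point $\nu$ is a vertex of the resulting polytope. It does not minimize $a_{j+1}$, so $a_{j+1}$ decreases along some edge at $\nu$. By \eqref{eq:fiber} again, the interior of this edge lies in an open face of dimension $j+1$. That face is a descent of $\Lambda$, a contradiction. So the support of $\Lambda$ lies in $\cL_j$.
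\end{proof}

\begin{proposition}\label{prop:section}
For every $0\le j\le k$ and every triangulation $\cT$ of $C_j$, the map $\pi_j:X[\cT]\to\pi_j(X)$ is a bijection.
\end{proposition}

\begin{proof}
We use induction on $j$. When $j=0$, both sides are points. Suppose that the result holds for some $j<k$, and let $\cT$ be a triangulation of $C_{j+1}$. Fix $y\in\pi_j(X)$. By the induction hypothesis, there is exactly one point $w^-\in X[\cL_j]$ over $y$, and exactly one point $w^+\in X[\cU_j]$ over $y$. By compactness and Lemma \ref{lem:minimum}, these points minimize and maximize $a_{j+1}$ on the fiber over $y$ in $X$. It therefore suffices to show that $a_{j+1}$ maps the fiber $\Phi\coloneqq X[\cT]\cap\pi_j^{-1}(y)$ bijectively onto the interval $[a_{j+1}(w^-),a_{j+1}(w^+)]$.

By \eqref{eq:fiber} and Lemma \ref{lem:sides}(i), $\Phi$ is a finite graph, and $a_{j+1}$ is strictly monotone on each edge. The downward and upward directions at a point of $\Phi$ correspond to the descents and ascents of its box which have support in $\cT$. We can count these in $Y[\cT]$ instead. There, by \eqref{eq:model}, the fibers of $\pi_j$ are the vertical segments of the convex polytope $\ell C_{j+1}$. So each box has at most one ascent with support in $\cT$, and it has such a descent unless its own support lies in $\cL_j$.

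It follows that from any point of $\Phi$ we can move downward until we reach $w^-$. Since there is at most one way to move upward from each point, $\Phi$ is a single path starting at $w^-$, along which $a_{j+1}$ strictly increases. This path contains $w^+$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typeA}(i) and (ii)]
Let $\cT$ be a triangulation of $C_d$. By Proposition \ref{prop:section} and compactness, $\pi_d$ is a PL homeomorphism from $X[\cT]$ onto $\cA(P)$. The polytopal complexes $X[\cT]$ and $Y[\cT]$ have the same face poset, so they are PL homeomorphic. By \eqref{eq:model}, $\cA(P)$ is a PL ball.

Consider the $d$-dimensional boxes $\Lambda$ with support in $\cT$. By Lemma \ref{lem:cells} and Proposition \ref{prop:section}, $\rho_P$ is injective on each cell $\Pi_\Lambda$, and the images $\pi_d(X_\Lambda)$ are disjoint open convex polytopes. Their union is dense, since this is so in $Y[\cT]$. Hence they form a tiling. Such a box has a $d$-simplex $\sigma\in\cT$ as its support. It is determined by $\sigma$ and by the weakly increasing sequence of elements $\max\Lambda_i=\min\Lambda_{i+1}$ of $\sigma$ for $1\le i<\ell$, which can be chosen in $\binom{\ell+d-1}{d}$ ways.
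\end{proof}

\subsection{Canonical differential form}
We recall what we need from Brown and Dupont \cite{BD}. If $D\subseteq\PP^d$ is a finite union of hyperplanes, then the pair $(\PP^d,D)$ has genus zero, and every class in $H_d(\PP^d,D)$ has a \newword{canonical form}. This is a logarithmic $d$-form with poles on $D$, whose residues are the canonical forms of the boundary pieces. It is linear in the class, and does not change when $D$ is enlarged. For a convex polytope it is the form of \cite{ABL}. If the polytope is simple, it is the sum over all vertices of $\pm\bigwedge d\log z$, where $z$ runs over the affine equations of the facets at the vertex, and the sign records the orientation of this list of facets.

Let $\Lambda$ be a $d$-dimensional box. By Lemma \ref{lem:sides}(i), each $y\in\RR^d$ has a unique lift to the affine span of $X_\Lambda$. Let $z_{\Lambda,x}(y)$ denote the $x$th coordinate of this lift, which is an affine function of $y$.

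\begin{proof}[Proof of Theorem \ref{thm:typeA}(iii)]
By (i), $\cA(P)$ defines a class in $H_d(\PP^d,D)$, where $D$ is the union of the hyperplanes spanned by its boundary facets. So it has a canonical form $\Omega$, with poles only on $D$. By linearity, $\Omega$ is the sum of the canonical forms of the tiles in (ii). The closure of $\pi_d(X_\Lambda)$ is combinatorially a product of simplices. Each vertex is given by choosing one $x_i\in H_i$ for every $i$, and setting $z_{\Lambda,x}=0$ for all the other $x\in H$. The signs in the sum over vertices depend only on the oriented face poset, so the sum factors over $i$ just as it does for a genuine product of simplices. We obtain
\begin{equation}\label{eq:form}
\Omega=\sum_\Lambda\pm\bigwedge_{i=1}^\ell\ \bigwedge_{\substack{x\in H_i,\\x\ne\min H_i}}d\log\frac{z_{\Lambda,x}}{z_{\Lambda,\min H_i}}.
\end{equation}
Here the sum is over the $d$-dimensional boxes with support in any one triangulation of $C_d$, and the signs are chosen so that each term is positive on its own tile.
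\end{proof}

\begin{remark}
The definition of a positive geometry in \cite{ABL} also requires every nonzero maximal iterated residue to be $\pm1$. Formula \eqref{eq:form} shows that these residues are integers. We make no further claim about them.
\end{remark}

\section{Flag amplituhedra with no tilings}\label{sec:other}

\noindent In this section we prove Theorem \ref{thm:classification}. By Theorem \ref{thm:typeA}, we may assume that $G$ is simple of rank at least three and not of type $A$. We may also assume that $G$ is simply connected.

\subsection{Setup}
The Dynkin diagram has a leaf which is joined to its neighbor by a simple edge. We call the leaf $1$ and its neighbor $2$, and take
\[
J\coloneqq\{1,2\},\qquad J'\coloneqq I\setminus\{1\},\qquad P\coloneqq\exp(-F)\cdot P_J^+,\quad\text{where }F\coloneqq\sum_{i\in I}f_i.
\]
Then $P\in\cP^J_{<0}$ by Proposition \ref{prop:lusztig}(i), and the target is $\PP^2$. We write $\cQ$ for $\cQ^{J'}$.

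Let $\omega$ be the fundamental weight of the node $1$. Let $V$ be the irreducible representation with lowest weight $-\omega$ and lowest weight vector $v_0$, so that $\cQ$ is the orbit of $[v_0]$ in $\PP(V)$. Grade $V=V_0\oplus\cdots\oplus V_M$ by height above the lowest weight. Here $M=\hgt(\omega-w_0\omega)$, where $w_0$ is the longest element of the Weyl group $W$. Let $\xi$ be the linear form with $\xi(v_0)=1$ which vanishes on $V_j$ for $j>0$, and set
\[
p_j(x)\coloneqq\frac{\xi(F^jx)}{j!}\qquad\text{and}\qquad\gamma(j)\coloneqq(j,j^2)\in\RR^2.
\]
Note that $p_j(x)$ depends only on the component of $x$ in $V_j$.

\begin{lemma}\label{lem:moments}
Every point of $\cQ_{\ge0}$ has a representative $x\in V$ with $p_j(x)\ge0$ for all $j$ and $\sum_jp_j(x)=1$. In suitable affine coordinates on the target,
\[
\rho_P([x])=\sum_{j=0}^Mp_j(x)\,\gamma(j).
\]
\end{lemma}

\begin{proof}
The spaces $V_0,V_1,V_2$ are spanned by $v_0$, $e_1v_0$, and $e_2e_1v_0$. Together they form the three-dimensional $L_J$-module generated by $v_0$, and the sum $V_{>2}$ of the other weight spaces is stable under $P_J^+$. So $\rho$ is the linear projection to $\PP(V/V_{>2})$, since both maps are $P_J^+$-equivariant and they agree at $[v_0]$. The forms $\xi$, $\xi F$, and $\xi F^2$ are coordinates on $V/V_{>2}$. On $\exp(F)x$, they take the values
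\[
\sum_jp_j(x),\qquad\sum_jj\,p_j(x),\qquad\sum_jj(j-1)\,p_j(x).
\]
The first of these is nonzero on $\cQ_{\ge0}$, because $\exp(F)\cdot\cQ_{\ge0}$ lies in the open cell. By \eqref{eq:standard}, this gives the formula.

By continuity, it remains to show that $p_j(uv_0)\ge0$ for $u\in U^+_{>0}$. If $G$ is simply laced, this holds because all $e_i$ and $f_i$ act by nonnegative matrices in the canonical basis \cite[Theorem 22.1.7]{Lus93}. Otherwise, realize $G$ by folding a simply laced group $\tilde G$, so that each $e_i$ and $f_i$ is a sum of Chevalley generators of $\tilde G$. Then $V$ is generated by the lowest weight vector of a fundamental representation of $\tilde G$, and we use the canonical basis of that representation.
\end{proof}

Thus $\cA(P)$ lies in the convex polygon with vertices $\gamma(0),\dots,\gamma(M)$. A $T$-fixed point of degree $j$ is sent to $\gamma(j)$. In particular, $\cA(P)$ contains $\gamma(0)$, $\gamma(1)$, and $\gamma(M)$. We call an open segment between two vertices of the polygon a \newword{chord}, and we let $c_j$ be the chord from $\gamma(0)$ to $\gamma(j)$.

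\subsection{Images of one-dimensional cells}

\begin{lemma}\label{lem:edges}
Let $\Pi$ be a $1$-cell of $\cQ_{\ge0}$.
\begin{enumerate}[label=(\roman*), leftmargin=*, itemsep=2pt]
\item If a line contains infinitely many points of $\rho_P(\Pi)$, then $\rho_P$ maps $\Pi$ homeomorphically onto a chord in that line.
\item If $\gamma(0)\in\rho_P(\overline\Pi)$, then $\rho_P(\Pi)=c_j$ for some $1\le j<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $h_t$ preserve $\Pi$, and their only common fixed points are the $0$-cells. So $\Pi=\{[h_tx]\mid t>0\}$ for some $x$, and its image is the curve
\[
t\mapsto\frac{\sum_jp_j(x)\,t^j\,\gamma(j)}{\sum_jp_j(x)\,t^j}.
\]
If an affine function $z$ vanishes at infinitely many points of this curve, then $p_j(x)z(\gamma(j))=0$ for all $j$. A line contains at most two of the points $\gamma(j)$, so exactly two of the $p_j(x)$ are nonzero. This proves (i).

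For (ii), we must have $p_0(x)>0$, so $[v_0]=\lim_{t\to0}[h_tx]$ is an endpoint of $\Pi$. The cell $\Pi$ is the projection of the positive part of a Richardson curve. That curve joins two points $v\cdot B^-$ and $w\cdot B^-$, where $w$ covers $v$ in Bruhat order. Exactly one of the two points projects to $[v_0]$, so $v\in W_{J'}$ and $w\notin W_{J'}$. A reduced word for $v$ is obtained by deleting one letter from a reduced word for $w$. Hence $w=w's_1w''$ and $v=w'w''$ for some $w',w''\in W_{J'}$.

Set $\beta\coloneqq w'\alpha_1$. This is a root in which $\alpha_1$ has coefficient $1$, and we have $w=s_\beta v$ and $\langle\omega,\beta^\vee\rangle=1$. So the curve projects to the orbit of $[v_0]$ under the $\SL_2$ of $\beta$, which is the line spanned by the vectors of weights $-\omega$ and $-\omega+\beta$. Therefore $\rho_P(\Pi)=c_j$ for $j=\hgt(\beta)$.

Suppose that $j=M$. Then $\beta=\omega-w_0\omega$ is a dominant root which is a sum of two fundamental weights. Outside of type $A$, the only such root in rank at least three is the highest root $2\omega$ in type $C$. But $\alpha_1$ has coefficient $2$ in that root. Hence $j<M$.
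\end{proof}

\subsection{A parity obstruction}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Suppose that $\cA(P)$ has a tiling, given by $2$-cells $\Pi_1,\dots,\Pi_N$. Then $\cA(P)=\bigcup_i\rho_P(\overline{\Pi_i})$. Let $\Sigma$ be the image of the $1$-skeleton of $\cQ_{\ge0}$, and let $\chi$ be the indicator function of $\cA(P)$ on $\RR^2\setminus\Sigma$. Each $\overline{\Pi_i}$ is a closed disk, and $\rho_P$ is injective on its interior. So the loop $\rho_P(\partial\Pi_i)$ has winding number $\pm1$ around $y\notin\Sigma$ if $y\in\rho_P(\Pi_i)$, and winding number $0$ otherwise. Since the tiles are disjoint, $\chi$ is congruent modulo $2$ to the sum of these $N$ winding numbers.

Fix $1<j<M$. Let $N_j$ be the number of pairs consisting of an index $i$ and a $1$-cell in $\partial\Pi_i$ which maps onto $c_j$. By Lemma \ref{lem:edges}(i), at all but finitely many points of $c_j$, crossing $c_j$ changes $\chi$ by $N_j$ modulo $2$. Now $\cA^\circ\coloneqq\rho_P(\cQ_{>0})$ is open, connected, and dense in $\cA(P)$. The points $\gamma(1)$ and $\gamma(M)$ of $\cA(P)$ lie strictly on opposite sides of the line through $c_j$, so $\cA^\circ$ meets this line. As $\cA^\circ$ lies in the polygon, it contains an open piece of $c_j$, and $\chi=1$ on both sides of this piece. Therefore $N_j$ is even.

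By Lemma \ref{lem:edges}(ii), a small disk centered at $\gamma(0)$ meets $\Sigma$ only in $\gamma(0)$ and in radii along the chords $c_j$ with $1\le j<M$. We have shown that $\chi$ does not change across any of these radii, except possibly the one along $c_1$. The disk remains connected after removing that radius, so $\chi$ is constant on it. However, the disk contains an open subset of $\cA^\circ$, and also an open set lying outside the polygon. This is a contradiction.
\end{proof}

\section{Open problems}\label{sec:problems}

\noindent Our results suggest two refinements of the problems in \cite{BKX}. By Theorem \ref{thm:hardt}, the set of $P$ for which $\cA(P)$ is a ball is semialgebraic, and Theorem \ref{thm:topology} shows that it has nonempty interior.

\begin{problem}
Describe this set. In particular, find explicit inequalities on $P$ which define a nonempty open subset of it.
\end{problem}

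Theorem \ref{thm:classification} determines the groups of rank at least three for which projective targets always give tilings, but it does not treat each choice of $J$ and $J'$ separately.

\begin{problem}
Classify the triples $(G,J,J')$ with projective target such that $\cA(P)$ has a tiling for every $P\in\cP^J_{<0}$.
\end{problem}

\section{Example of a flag amplituhedron: a nonconvex pentagon}\label{sec:example}

\noindent We illustrate Theorem \ref{thm:typeA} for $n=5$, $k=3$, and $d=2$, so that $\ell=2$. In the notation of Section \ref{sec:setup}, we take $\varphi_j(x)=x^j$. Then $P$ is the stabilizer of the flag $W_4^\perp\subset W_1^\perp$, which consists of a line and a hyperplane in $\CC^5$. We have $w_S(x)=\prod_{s\in S}(x-s)$. So in the coordinates $(-a_1,a_2)$, the coordinate subspace $\CC^S$ is sent to the first two elementary symmetric functions of $S$.

The polytope $C_2$ is a quadrilateral with vertices $0,1,2,3$. Its boundary corresponds to a cycle of eight $0$-dimensional boxes $(\{\lambda_1\},\{\lambda_2\})$:
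\[
\small
\begin{array}{c|cccccccc}
\lambda_1\lambda_2&00&01&11&12&22&23&33&03\\\hline
S&345&245&145&135&125&124&123&234\\
(-a_1,a_2)&(12,47)&(11,38)&(10,29)&(9,23)&(8,17)&(7,14)&(6,11)&(9,26)
\end{array}
\]
The points labeled $245$, $135$, and $124$ are midpoints of their neighbors. So $\cA(P)$ is a pentagon, and it has a reflex vertex at $234$. The triangulation $\{012,023\}$ of $C_2$ gives $2\binom{3}{2}=6$ tiles, indexed by the boxes
\[
(0,012),\quad(01,12),\quad(012,2),\quad(0,023),\quad(02,23),\quad(023,3).
\]
Four of the tiles are triangles and two are quadrilaterals. They are drawn in Figure \ref{fig:pentagon}, after an affine change of coordinates.

\end{document}
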